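\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{Id}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Cint}{\operatorname{int}C}
\newcommand{\set}[2]{\{#1\mid #2\}}

\begin{document}
\title[Fixed points of nonexpansive semidifferentiable maps]{A short proof of the uniqueness theorem for fixed points of nonexpansive semidifferentiable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akian, Gaubert and Nussbaum proved that a fixed point $v$ of a nonexpansive map $f$ is unique if the semidifferential $f'_v$ has no nonzero fixed point and satisfies a Fredholm-type condition. We give a short proof which uses no fixed point theorem. If $w$ is a second fixed point of $f$, then the nonlinear Ces\`aro means of $w-v$ under $f'_v$ stay away from zero, and they cluster at a fixed point of $f'_v$. The argument requires neither completeness nor uniformity of the directional derivatives. It also yields uniqueness whenever $\id-f'_v$ has dense range, and it replaces the degree theory previously used for cones that are not normal.
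\end{abstract}
\maketitle

\section{Introduction}

Shapley operators of zero-sum games, and the order preserving homogeneous maps of nonlinear Perron-Frobenius theory, are nonexpansive in a norm or in Hilbert's or Thompson's metric. They are usually not strict contractions. It is therefore useful to be able to decide whether a fixed point is unique by looking only at the derivative of the map at that point.

Criteria of this kind were obtained by Nussbaum~\cite{N} for differentiable maps, and by Akian and Gaubert~\cite{AG} for convex ones. The main theorem of Akian, Gaubert and Nussbaum~\cite[Theorem~6.1]{AGN} treats semidifferentiable maps, for a class of metrics which includes the three above. The case of a finite dimensional normed space is also stated by Lins~\cite[Theorem~7.4]{L}. We know of no proof of the general statement other than the original one. That proof perturbs the map into strict contractions of small convex sets lying between two fixed points, applies Banach's contraction principle, and lets three coupled parameters converge. A separate local lemma then transfers the resulting approximate fixed points to the semidifferential.

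In this paper, we replace this construction by an explicit recursion. Given two fixed points $v\neq w$ of $f$, we set
\[
y_0=0,\qquad y_{k+1}=(w-v)+f'_v(y_k)\enspace .
\]
We show that $\|y_k\|$ grows linearly, while $y_k-f'_v(y_k)$ remains bounded. Every cluster point of $y_k/k$ is then a nonzero fixed point of $f'_v$. This proves Theorem~\ref{th-main}, which is the theorem of~\cite{AGN} under weaker assumptions. The proof is self-contained and occupies about a page.

The recursion itself is classical. When $f'_v$ is linear, $y_k/k$ is the average appearing in the mean ergodic theorem. For a homogeneous map, it is an instance of Halpern's iteration~\cite{H}, which Wittmann~\cite{W1,W2} studied as a nonlinear Ces\`aro mean. The elementary bound on $y_k-f'_v(y_k)$ is used by Lins in his work on surjective displacement~\cite[proof of Theorem~3.1]{L}. From~\cite{AGN} we retain the idea of obtaining an invariant convex set from the balls centered at a second fixed point, and the final compactness step. Our contribution is to build this set directly in the tangent space, where it gives the linear growth of $y_k$.

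The paper is organized as follows. The definitions are gathered in~\S\ref{sec-prelim}, and the main theorem is proved in~\S\ref{sec-unique}. The reader interested only in that proof may stop there. In~\S\ref{sec-noF}, we draw from it two criteria which avoid the Fredholm-type condition. For completeness, the geometric convergence theorem of~\cite{AGN} is reproved in~\S\ref{sec-geom}. Finally, in~\S\ref{sec-cones}, we recover from the same recursion the uniqueness theorem over proper cones, which was established in~\cite{AGN} by degree theory.

\section{Preliminaries on metrics and semidifferentials}\label{sec-prelim}

Let $(E,\|\cdot\|)$ be a real normed space, $V$ an open subset of $E$, $d$ a metric on $V$, and $v\in V$. We write $B(x,r)$ for the closed ball of $(V,d)$ with center $x$ and radius $r$. The following assumptions are those of~\cite[\S6.1]{AGN}, except that no completeness is required.
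\begin{enumerate}
\item[(B1)] The metric $d$ and the norm induce the same topology on $V$, and $d(x,y)/\|x-y\|\to 1$ as $x,y\to v$ with $x\neq y$.
\item[(B2)] Every ball $B(x,r)$ is a convex subset of $E$.
\item[(B3)] For all $w\in V$ and $0<r<d(v,w)$, there exists $z\in V$ such that $d(v,z)=r$ and $d(z,w)=d(v,w)-r$.
\end{enumerate}

Let $v\in G\subset V$. A map $f:G\to V$ is \emph{nonexpansive} if $d(f(x),f(y))\leq d(x,y)$ for all $x,y\in G$. It is \emph{directionally differentiable} at $v$ if, for each $x\in E$, the point $v+tx$ lies in $G$ for small $t>0$ and the limit
\[
f'_v(x)=\lim_{t\to0^+}\frac{f(v+tx)-f(v)}{t}
\]
exists in $E$. The map $f'_v$ is then \emph{homogeneous}: $f'_v(sx)=sf'_v(x)$ for $s\geq0$. If, in addition, $v$ is interior to $G$, $f'_v$ is continuous, and $f(v+x)=f(v)+f'_v(x)+o(\|x\|)$ as $x\to0$, then $f$ is \emph{semidifferentiable} at $v$.

A map $g:E\to E$ has \emph{Property}~(F) if every bounded sequence $(x_k)$ such that $g(x_k)\to0$ has a convergent subsequence. This is automatic in finite dimension.

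In all proofs, we translate so that $v=0$, and we write $h=f'_0$. The symbol $o(t)$ refers to the limit $t\to0^+$, all vectors being fixed. Assumption~(B1) gives
\begin{equation}\label{e-tangent}
d\big(tx+o(t),\,ty+o(t)\big)=t\|x-y\|+o(t)\qquad\forall x,y\in E\enspace .
\end{equation}
If $f$ is nonexpansive, fixes $0$, and is directionally differentiable there, then $f(tx)=th(x)+o(t)$. Applying~\eqref{e-tangent} to both sides of $d(f(tx),f(ty))\leq d(tx,ty)$, we get
\begin{equation}\label{e-nonexp}
\|h(x)-h(y)\|\leq\|x-y\|\qquad\forall x,y\in E\enspace .
\end{equation}

\section{Uniqueness and convergence results}

\subsection{Uniqueness of the fixed point}\label{sec-unique}

The case of the next theorem in which $E$ and $(V,d)$ are complete, $G$ is open, and $f$ is semidifferentiable at $v$ is exactly~\cite[Theorem~6.1]{AGN}.

\begin{theorem}\label{th-main}
Let $(V,d)$ and $v$ satisfy {\rm(B1)--(B3)}, let $v\in G\subset V$, and let $f:G\to V$ be a nonexpansive map with $f(v)=v$. Suppose that:
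\begin{enumerate}
\item[\rm(A1)] $f$ is directionally differentiable at $v$;
\item[\rm(A2)] $\id-f'_v$ has Property~{\rm(F)};
\item[\rm(A3)] $0$ is the only fixed point of $f'_v$.
\end{enumerate}
Then, $v$ is the only fixed point of $f$ in $G$.
\end{theorem}

The proof rests on the observation that $f'_v$ preserves the set of directions along which one approaches a second fixed point at a given speed.

\begin{lemma}\label{lem-K}
Let $f$ be as in Theorem~\ref{th-main}, with $v=0$, assuming {\rm(A1)} but not {\rm(A2)} or {\rm(A3)}. Let $w\neq0$ be a fixed point of $f$. Then, there exist $\kappa>0$ and a convex set $K\subset E$ such that $w\in K$, $h(K)\subset K$, and $\|x\|\geq\kappa$ for all $x\in K$.
\end{lemma}

\begin{proof}
Let $R=d(0,w)$. By~(B1), we can choose $\kappa>0$ so that $B(w,R/2)$ contains every $p\in E$ with $\|p-w\|\leq2\kappa$. Define
\[
K=\set{x\in E}{d(tx,w)\leq R-\kappa t+o(t)}\enspace .
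\]
This set is convex by~(B2). For $x\in K$, the triangle inequality and~\eqref{e-tangent} give
\begin{gather*}
d(th(x),w)\leq d(f(tx),f(w))+o(t)\leq d(tx,w)+o(t)\enspace,\\
R\leq d(0,tx)+d(tx,w)\leq R+t(\|x\|-\kappa)+o(t)\enspace .
\end{gather*}
The first line shows that $h(x)\in K$, and the second that $\|x\|\geq\kappa$.

It remains to see that $w\in K$. For small $t>0$, (B3) provides $z$ with $d(0,z)=\kappa t$ and $d(z,w)=R-\kappa t$, and~(B1) yields $\|z\|\leq2\kappa t$. So the point $p=w-(1-t)z/t$ lies in $B(w,R/2)$. The convex ball $B(w,R-\kappa t)$ thus contains $z$ and $p$, hence also $(1-t)z+tp=tw$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Suppose that $w\neq0$ is a fixed point of $f$, and let $\kappa$ and $K$ be as in Lemma~\ref{lem-K}. Set
\begin{equation}\label{e-sums}
y_0=0,\qquad y_{k+1}=w+h(y_k)\enspace,
\end{equation}
and $x_k=y_k/k$ for $k\geq1$. By homogeneity,
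\[
x_1=w,\qquad x_{k+1}=\frac1{k+1}\,w+\frac k{k+1}\,h(x_k)\enspace,
\]
so every $x_k$ lies in $K$. By~\eqref{e-nonexp} and induction, $\|y_{k+1}-y_k\|\leq\|y_1-y_0\|=\|w\|$. Since $y_k-h(y_k)=w-(y_{k+1}-y_k)$, we obtain
\begin{equation}\label{e-key}
\kappa k\leq\|y_k\|\leq k\|w\|,\qquad \|y_k-h(y_k)\|\leq2\|w\|\enspace .
\end{equation}
Dividing by $k$, we see that $(x_k)$ is bounded and that $x_k-h(x_k)\to0$. By~(A2), a subsequence converges. Its limit is a fixed point of $h$ of norm at least $\kappa$, which contradicts~(A3).
\end{proof}

\begin{remark}
In~\cite{AGN}, the approximate fixed points are constructed for $f$, which is only almost nonexpansive in the norm near $v$. This is why the strength of the perturbation has to be coupled with the scale. Moreover, their directions vary with the scale, so passing to $f'_v$ requires a remainder which is uniform over all directions. Here, the limit $t\to0^+$ is taken first, one direction at a time. The resulting map is exactly nonexpansive and homogeneous, and its approximate fixed points are given by the formula~\eqref{e-sums}.
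\end{remark}

\begin{remark}
When $d(x,y)=\|x-y\|$, one may take $\kappa=\|w\|$ and omit the last paragraph of the proof of Lemma~\ref{lem-K}, because $\|tw-w\|=(1-t)\|w\|$. The set $K$ is then a horoball. Invariant horoballs are a standard tool for nonexpansive maps, see for instance~\cite[\S2.1]{L}.
\end{remark}

\subsection{Uniqueness without Property (F)}\label{sec-noF}

Neither Lemma~\ref{lem-K} nor the estimates \eqref{e-key} depend on (A2) or (A3), so other assumptions can be used to conclude. Recall that a Banach space has the \emph{fixed point property} if every nonexpansive self-map of a nonempty closed bounded convex subset has a fixed point.

\begin{corollary}\label{cor-noF}
Theorem~\ref{th-main} remains true if {\rm(A2)} and {\rm(A3)} are replaced by either of the following conditions:
\begin{enumerate}
\item[\rm(i)] the range of $\id-f'_v$ is dense in $E$;
\item[\rm(ii)] $E$ is a Banach space with the fixed point property, and {\rm(A3)} holds.
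\end{enumerate}
\end{corollary}

\begin{proof}
Let $w\neq0$ be a fixed point of $f$. In case~(i), choose $a\in E$ such that $\|w-a+h(a)\|\leq\kappa/2$. By~\eqref{e-nonexp} and~\eqref{e-sums}, $\|y_{k+1}-a\|\leq\|y_k-a\|+\kappa/2$. Hence $\|y_k\|\leq2\|a\|+k\kappa/2$, which contradicts~\eqref{e-key} for large $k$.

In case~(ii), the closure of $\set{x\in K}{\|x\|\leq\|w\|}$ is nonempty, bounded, convex and invariant under $h$. So it contains a fixed point of $h$, and this point has norm at least $\kappa$.
\end{proof}

The estimate used in case~(i) is the easy half of a formula of Kohlberg and Neyman~\cite{KN}, according to which $\lim_k\|y_k\|/k$ is the distance from $w$ to the range of $\id-h$. Uniformly convex spaces have the fixed point property~\cite{B}. A recent preprint~\cite{O}, on which we do not rely, announces it for all reflexive spaces.

\begin{remark}
Let $E$ be the space of continuous functions on $[0,1]$ vanishing at $0$, with the sup-norm, and let $f(x)(s)=\max(x(s/2),x(s)-1)$. It is noted in~\cite[Remark~6.3]{AGN} that $0$ is the only fixed point of $f$, although (A2) fails. Corollary~\ref{cor-noF} covers this example. Indeed, $h(x)(s)=x(s/2)$ is linear and $h^k(x)\to0$ for every $x$. So $x$ is the limit of the vectors $x-h^k(x)$, which lie in the range of $\id-h$.
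\end{remark}

\begin{remark}
Assumption (A2) cannot simply be deleted. On $\ell^\infty$, consider the nonexpansive map
\[
f(x)_n=\max\Big(\frac n{n+1}\,x_{n+1},\ x_{n+1}-\frac1{n(n+1)}\Big),\qquad n\geq1\enspace,
\]
and let $h(x)_n=\frac n{n+1}x_{n+1}$. Then $f(x)_n-h(x)_n=(x_{n+1}-1/n)^+/(n+1)\leq\|x\|^2$, so $h$ is the Fr\'echet derivative of $f$ at $0$. A fixed point of $h$ satisfies $x_n=nx_1$, so it is zero. However, $f$ fixes both $0$ and the sequence $(2-1/n)_{n\geq1}$.
\end{remark}

\subsection{Geometric convergence of the orbits}\label{sec-geom}

For a continuous homogeneous map $h:E\to E$, let $\|h\|=\sup_{\|x\|\leq1}\|h(x)\|$, and let $\tilde r(h)=\lim_m\|h^m\|^{1/m}$ denote Bonsall's spectral radius. The companion of the uniqueness theorem is~\cite[Theorem~6.8]{AGN}. The argument below is the original one, with the connectedness step shortened.

\begin{theorem}
Let $(V,d)$ and $v$ satisfy {\rm(B1)}, and let $G\subset V$ be a connected open set containing $v$. Let $f:G\to G$ be nonexpansive and semidifferentiable at $v$, with $f(v)=v$ and $\tilde r(f'_v)<1$. Then,
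\[
\limsup_{k\to\infty}d(f^k(x),v)^{1/k}\leq\tilde r(f'_v)\qquad\forall x\in G\enspace .
\]
\end{theorem}

\begin{proof}
Fix $\tilde r(h)<\mu<1$, and $m$ such that $\|h^m\|<\mu^m$. By~\eqref{e-nonexp} and induction, $f^m(x)=h^m(x)+o(\|x\|)$. So, by~(B1), we have $d(f^m(x),0)\leq\mu^md(x,0)$ on some ball $B(0,\eta)\subset G$ with $\eta>0$.

For $x\in G$, the sequence $d(f^k(x),0)$ is nonincreasing. Its limit $\ell(x)$ is a $1$-Lipschitz function of $x$, with $\ell(0)=0$. If $\ell(x)<\eta$, the orbit of $x$ enters $B(0,\eta)$, so that $d(f^k(x),0)=O(\mu^k)$ and $\ell(x)=0$. Thus $\ell$ takes no value in $(0,\eta)$, and it vanishes identically because $G$ is connected. Hence $d(f^k(x),0)=O(\mu^k)$ for all $x\in G$, and we let $\mu$ decrease to $\tilde r(h)$.
\end{proof}

\section{Fixed points of nonexpansive maps over proper cones}\label{sec-cones}

Hilbert's metric need not be complete when the cone is not normal. For this reason, a second proof, by degree theory, is given for such cones in~\cite[\S8]{AGN}. Since \eqref{e-key} does not require completeness, it handles this case as well.

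Let $C$ be a closed, convex and pointed cone with nonempty interior in a Banach space $(X,\|\cdot\|)$. Let $C^*$ be its dual cone, $\psi\in C^*\setminus\{0\}$, and $\Sigma=\set{x\in\Cint}{\psi(x)=1}$. Writing $x\leq y$ for $y-x\in C$, Hilbert's metric on $\Sigma$ is
\[
d(x,y)=\inf\set{\log(b/a)}{a,b>0,\ ax\leq y\leq bx}\enspace .
\]
Let $\nu$ be a homogeneous measure of noncompactness on $X$. We only use that $\nu$ is a monotone nonnegative function of bounded sets, which vanishes exactly on the relatively compact ones and satisfies $\nu(A+A')\leq\nu(A)+\nu(A')$ and $\nu(tA)=t\nu(A)$ for $t>0$.

\begin{theorem}[{\cite[Theorem~8.1]{AGN}}]
Let $G$ be a subset of $\Sigma$ which is relatively open for the norm of $X$. Let $g:G\to\Sigma$ be nonexpansive for $d$, and let $v\in G$ be a fixed point of $g$. Suppose that:
\begin{enumerate}
\item[\rm(A1)] $g$ is semidifferentiable at $v$ along $\psi^{-1}(0)$, for the norm of $X$;
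\item[\rm(A2)] there exist $q<1$ and a neighborhood $U\subset G$ of $v$ in $\Sigma$ such that, for every bounded $A\subset U$, $g(A)$ is bounded and $\nu(g(A))\leq q\nu(A)$;
\item[\rm(A3)] $0$ is the only fixed point of $g'_v$ in $\psi^{-1}(0)$.
\end{enumerate}
Then, $v$ is the only fixed point of $g$ in $G$.
\end{theorem}

\begin{proof}
We first recall why Hilbert's metric satisfies (B1)--(B3). The set $S=\set{\varphi\in C^*}{\varphi(v)=1}$ contains $\psi$, and it is bounded because $v\in\Cint$. To $x\in X$ we associate the function $\hat x(\varphi)=\varphi(x)$ on $S$. By the Hahn-Banach theorem, $x\in C$ if and only if $\hat x\geq0$. It follows that $\Cint=\set{x}{\inf\hat x>0}$ and that $d(x,y)=\osc\log(\hat y/\hat x)$, where $\osc=\sup-\inf$.

We equip $E=\psi^{-1}(0)$ with the norm $\omega(x)=\osc\hat x$. It is equivalent to $\sup|\hat x|$, since $\hat x(\psi)=0$, and it is bounded by a multiple of $\|x\|$. Thus $V=\Sigma-v$ is open in $(E,\omega)$. Both $d$ and $\omega$ induce on $\Sigma$ the topology of uniform convergence on $S$. Moreover, $\log\hat x-\log\hat y=(1+o(1))(\hat x-\hat y)$ uniformly on $S$ as $x,y\to v$. This gives~(B1). The ball $B(y,r)$ is defined by the linear inequalities $\varphi(x)\varphi'(y)\leq e^r\varphi'(x)\varphi(y)$, for $\varphi,\varphi'\in S$, which gives~(B2). If $z$ lies on the segment $[v,y]$, then $\hat z$ and $\hat y/\hat z$ are nondecreasing functions of $\hat y$. So $d(v,z)+d(z,y)=d(v,y)$, and (B3) follows by continuity.

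The map $f(x)=g(v+x)-v$ is directionally differentiable at $0$ in $(E,\omega)$, with derivative $h=g'_v$. Suppose that it has a fixed point $w\neq0$. By~\eqref{e-key}, the sequence~\eqref{e-sums} satisfies
\[
\omega(y_k)\to\infty,\qquad \omega(y_k-h(y_k))\leq2\omega(w)\enspace .
\]
In particular, $M_k=\max_{j\leq k}\|y_j\|$ tends to infinity. The set
\[
A=\set{y_j/M_k}{k\geq1,\ 0\leq j\leq k}
\]
is bounded in $X$, and~\eqref{e-sums} shows that $A\subset h(A)+[0,w/\|w\|]$. By~(A1), $t^{-1}f(tx)\to h(x)$ uniformly on $A$, so~(A2) gives
\[
\nu(A)\leq\nu(h(A))\leq t^{-1}\nu(f(tA))+o(1)\leq q\nu(A)+o(1)\enspace .
\]
Hence $A$ is relatively compact in $X$. We have $\|y_k\|=M_k$ for infinitely many $k$. Along a subsequence of these indices, $y_k/M_k$ converges in $X$, and so for $\omega$, to some $u\in E$ with $\|u\|=1$. Since $h$ is continuous for $\omega$, we get $\omega(u-h(u))=0$, which contradicts~(A3).
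\end{proof}

\end{document}
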